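# Stationarity of Random Walks in a Random Environment by Averaging over the Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Schramm found a measure under which an invariant random environment and scenery look stationary to a random walker. We give a short direct proof of their theorem, including its quasi-transitive and nonunimodular forms. The proof evaluates in two ways the average of that measure over the group, and does not call on the Mass-Transport Principle.

## §1. Introduction

Choose the transition probabilities of a Markov chain at random and then run the chain. The result is a **random walk in a random environment**. The states may also carry random labels, which form a **random scenery**. When environment and scenery have a joint law that is invariant under a group $\Gamma$, one can ask whether the walker's successive views of them form a stationary sequence. Häggström (1997) used stationarity of this kind to study percolation clusters, and Lyons and Schramm (1999a) gave a general criterion for it. Our purpose is to prove their criterion more simply.

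The method is to superpose all translates of the walk together with its environment. Two examples show the idea.

**Example 1.1.** Take a translation-invariant, doubly stochastic random environment on $\mathbb Z^d$, and start the walk at $0$. Add up the laws of all translates of this process. The sum describes a walk started from counting measure, so it is stationary. On the other hand, exactly one translate of any given outcome has the walker at $0$ at time $n$, and that translate shows what the walker sees at time $n$. Thus the law of this view is obtained by restricting a stationary measure to the event that the walker is at $0$ at time $n$. It is therefore the same for all $n$.

**Example 1.2.** Let $\Gamma$ consist of the automorphisms of the 3-regular tree that fix a given end. Let the walker start at $o$ and always step toward that end. Counting measure is not stationary here. However, if we translate by $\gamma^{-1}$ and integrate over $\gamma$ with respect to left Haar measure, then the weight of a starting point $x$ is the measure of its stabilizer. This weight doubles with each step toward the end, so it is stationary. The translates that put the walker at $o$ at time $n$ still have a total weight that does not depend on where the walker was. The reasoning of Example 1.1 therefore applies again.

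The following notation and assumptions will be in force throughout. A locally compact group $\Gamma$ acts on a countable set $V$, with stabilizers of finite Haar measure. It also acts measurably on a measure space $(\Xi,\mathcal F,\mathbf P)$ and preserves $\mathbf P$. To each $\xi\in\Xi$ are attached a transition matrix $p_\xi$ on $V$ and a function $\nu_\xi:V\to[0,\infty)$. Both are measurable in $\xi$ and invariant:
$$
p_{\gamma\xi}(\gamma x,\gamma y)=p_\xi(x,y),\qquad \nu_{\gamma\xi}(\gamma x)=\nu_\xi(x).
$$
Any scenery is regarded as part of $\xi$.

Write $\theta^x_\xi$ for the law on $V^{\mathbb N}$ of the chain with matrix $p_\xi$ started at $x$. For an event $\mathcal B\subseteq\Xi\times V^{\mathbb N}$ with sections $\mathcal B_\xi:=\{w:(\xi,w)\in\mathcal B\}$, put
$$
\widehat{\mathbf P}_x[\mathcal B]:=\int_\Xi \nu_\xi(x)\,\theta^x_\xi[\mathcal B_\xi]\,d\mathbf P(\xi). \tag{1.1}
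$$
The total mass of this measure is $\mathbf E[\nu_\bullet(x)]:=\int\nu_\xi(x)\,d\mathbf P(\xi)$.

The group acts diagonally on pairs $(\xi,w)$, and $\mathcal I$ denotes the $\sigma$-field of $\Gamma$-invariant events. The **shift** $\mathcal S$ fixes $\xi$ and replaces $w$ by $w(\,\cdot+1)$. It commutes with $\Gamma$, so $\mathcal S^{-1}\mathcal I\subseteq\mathcal I$. A function $\pi:V\to[0,\infty)$, summable or not, is **stationary** for $p_\xi$ if $\sum_x\pi(x)p_\xi(x,y)=\pi(y)$ for all $y$.

**Theorem 1.3** (Lyons and Schramm (1999a)). *Assume that $\Gamma$ is transitive and unimodular and that $\nu_\xi$ is stationary for $p_\xi$ for every $\xi$. Then $\mathcal S$ preserves $\widehat{\mathbf P}_o$ on $\mathcal I$ for each $o\in V$. This is a probability measure when $\mathbf E[\nu_\bullet(o)]=1$.*

The stronger forms of this theorem, also due to Lyons and Schramm, are stated and proved in Section 3.

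The original proof has two stages. The first is the nonunimodular Mass-Transport Principle of Benjamini, Lyons, Peres, and Schramm (1999), Cor. 3.7. The second builds an invariant transport from a test function and the first step of the walk, and then computes the mass sent and the weighted mass received. Later versions for unimodular random networks also rest on mass transport; see Aldous and Lyons (2007), Thm. 4.1, and Baccelli and Khezeli (2026), §5.1. Last and Thorisson (2009), Thm. 4.1, prove an analogue for random measures on Abelian groups, using an exchange formula and a reversed kernel.

Our proof has a single stage, and combines two known ideas. One is to start the walk from all vertices at once, which gives a shift-invariant measure of possibly infinite mass. Lyons and Schramm (1999b), §3, did this for delayed simple random walk with $\Gamma$ unimodular, and then applied the Mass-Transport Principle. Theirs is the closest argument to ours that we know. The other idea is to evaluate a Haar integral coset by coset in two ways. This is how the Mass-Transport Principle itself is proved, and it is akin to the refined Campbell theorem of Palm theory (Mecke (1967), Gentner and Last (2011)).

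The observation that joins these ideas is that the shift-invariant measure *is* the Haar average of the measure under study. The two evaluations then give the theorem itself, for about the work formerly spent on the first stage alone. No transport has to be constructed, and no ratios of stabilizer measures occur.

## §2. Definitions

The action of $\Gamma$ on $V$ is **transitive** if it has one orbit and **quasi-transitive** if it has finitely many. Fix a set $O\subseteq V$ that contains exactly one point of each orbit.

We denote left Haar measure by $|\cdot|$ or $d\gamma$, and call $\Gamma$ **unimodular** when this measure is right invariant as well. Put
$$
S(x):=\{\gamma:\gamma x=x\},\qquad m(x):=|S(x)|.
$$
The elements that take $x$ to a given point of its orbit form a left coset of $S(x)$. Hence
$$
\bigl|\{\gamma:\gamma x=y\}\bigr|=m(x)\qquad\text{for all } y\in\Gamma x. \tag{2.1}
$$
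Countably many such cosets cover $\Gamma$, so $m(x)>0$. By assumption, $m(x)<\infty$.

We need two elementary facts about the walk. First, since $p$ is invariant, $\gamma$ carries $\theta^x_\xi$ to $\theta^{\gamma x}_{\gamma\xi}$. As $\nu$ and $\mathbf P$ are invariant too, substituting $\gamma\xi$ for $\xi$ in (1.1) gives
$$
\widehat{\mathbf P}_{\gamma x}[\gamma\mathcal B]=\widehat{\mathbf P}_x[\mathcal B]. \tag{2.2}
$$
Second, a chain started from a stationary $\pi$ has a shift-invariant law, $\sum_x\pi(x)\theta^x_\xi$. This holds because the shift carries $\theta^x_\xi$ to $\sum_y p_\xi(x,y)\theta^y_\xi$.

## §3. Proofs

With several orbits, Theorem 1.3 takes the following form.

**Theorem 3.1.** *Assume that $\Gamma$ is quasi-transitive and unimodular and that $\nu_\xi$ is stationary for $p_\xi$ for every $\xi$. Then $\mathcal S$ preserves $\sum_{o\in O}m(o)^{-1}\widehat{\mathbf P}_o$ on $\mathcal I$. This is a probability measure when $\sum_{o\in O}m(o)^{-1}\mathbf E[\nu_\bullet(o)]=1$.*

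The most general form dispenses with unimodularity. Lyons and Schramm state it for finite $O$, a restriction that we shall not need.

**Theorem 3.2.** *Assume that $x\mapsto m(x)\nu_\xi(x)$ is stationary for $p_\xi$ for every $\xi$. Then $\mathcal S$ preserves*
$$
\widehat{\mathbf P}:=\sum_{o\in O}\widehat{\mathbf P}_o
$$
*on $\mathcal I$. This is a probability measure when $\sum_{o\in O}\mathbf E[\nu_\bullet(o)]=1$.*

If $\Gamma$ is unimodular, then $m(\gamma x)=|\gamma S(x)\gamma^{-1}|=m(x)$. Thus $\nu/m$ is invariant, and Theorem 3.2 applied to $\nu/m$ gives Theorem 3.1. Taking $O=\{o\}$ and multiplying by $m(o)$ then gives Theorem 1.3. In all three theorems, the assertion about total mass is immediate from (1.1).

*Proof of Theorem 3.2.* For every event $\mathcal B$, invariant or not, set
$$
\mu[\mathcal B]:=\int_\Gamma\widehat{\mathbf P}[\gamma\mathcal B]\,d\gamma .
$$
Given $o\in O$, partition $\Gamma$ into the sets $\{\gamma:\gamma x=o\}$, where $x\in\Gamma o$. Such a set has measure $m(x)$ by (2.1), and on it $\widehat{\mathbf P}_o[\gamma\mathcal B]=\widehat{\mathbf P}_x[\mathcal B]$ by (2.2). So the integrand is measurable and
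$$
\mu=\sum_{x\in V}m(x)\,\widehat{\mathbf P}_x. \tag{3.1}
$$
In other words, $\mu$ starts the chain in each environment $\xi$ from the stationary measure $m\nu_\xi$. Hence $\mu$ is $\mathcal S$-invariant.

Now let $\mathcal A\in\mathcal I$ and $o\in O$, and take $\mathcal B:=\mathcal A\cap\{w(0)=o\}$. The event $\mathcal S^{-n}\mathcal A$ is $\Gamma$-invariant for each $n\ge0$, so the definition of $\mu$ and (2.1) give
$$
\begin{aligned}
\mu[\mathcal S^{-n}\mathcal B]
&=\int_\Gamma\widehat{\mathbf P}\bigl[\mathcal S^{-n}\mathcal A\cap\{w(n)=\gamma o\}\bigr]\,d\gamma\\
&=m(o)\,\widehat{\mathbf P}\bigl[\mathcal S^{-n}\mathcal A\cap\{w(n)\in\Gamma o\}\bigr].
\end{aligned}
$$
The left side does not depend on $n$. Dividing by $m(o)$ and summing over $o\in O$, we find that $\widehat{\mathbf P}[\mathcal S^{-n}\mathcal A]$ does not depend on $n$ either. ∎

Each integral over $\Gamma$ in this proof is a countable sum of nonnegative terms. In particular, $\mathbf P$ need not be $\sigma$-finite and $\nu$ need not be integrable.

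**Remark 3.3.** Identity (3.1) explains the factor $m(x)$ in the hypothesis of Theorem 3.2. It also shows that this hypothesis is necessary up to a null set, as in the Abelian theorem of Last and Thorisson (2009).

To see this, suppose that $\mathbf P$ is $\sigma$-finite, that the action on $\Xi$ is jointly measurable, and that $\mathcal S$ preserves $\widehat{\mathbf P}$ on $\mathcal I$. For any event $\mathcal B$, the function $F(\xi,w):=|\{\gamma:(\xi,w)\in\gamma\mathcal B\}|$ is measurable and $\Gamma$-invariant. By Tonelli's theorem,
$$
\mu[\mathcal S^{-1}\mathcal B]=\int F\circ\mathcal S\,d\widehat{\mathbf P}=\int F\,d\widehat{\mathbf P}=\mu[\mathcal B].
$$
Take $\mathcal B=\{\xi\in C,\ w(0)=y\}$ with $C\in\mathcal F$ arbitrary, and apply (3.1), whose derivation did not use stationarity. This yields
$$
\sum_x m(x)\nu_\xi(x)p_\xi(x,y)=m(y)\nu_\xi(y)
$$
for every $y$ and $\mathbf P$-a.e. $\xi$.

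## References

Aldous, D. and Lyons, R. (2007) Processes on unimodular random networks, *Electron. J. Probab.* **12**, 1454–1508.

Baccelli, F. and Khezeli, A. (2026) Indistinguishability in one-or-two-ended forests on unimodular random graphs, arXiv:2603.19717.

Benjamini, I., Lyons, R., Peres, Y., and Schramm, O. (1999) Group-invariant percolation on graphs, *Geom. Funct. Anal.* **9**, 29–66.

Gentner, D. and Last, G. (2011) Palm pairs and the general mass-transport principle, *Math. Z.* **267**, 695–716.

Häggström, O. (1997) Infinite clusters in dependent automorphism invariant percolation on trees, *Ann. Probab.* **25**, 1423–1436.

Last, G. and Thorisson, H. (2009) Invariant transports of stationary random measures and mass-stationarity, *Ann. Probab.* **37**, 790–813.

Lyons, R. and Schramm, O. (1999a) Stationary measures for random walks in a random environment with random scenery, *New York J. Math.* **5**, 107–113. Errata (2005) at rdlyons.pages.iu.edu/errata/rwrers.pdf.

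Lyons, R. and Schramm, O. (1999b) Indistinguishability of percolation clusters, *Ann. Probab.* **27**, 1809–1836.

Mecke, J. (1967) Stationäre zufällige Maße auf lokalkompakten Abelschen Gruppen, *Z. Wahrsch. Verw. Gebiete* **9**, 36–58.
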